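# The variational principle for impulsive semiflows with grazing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Carvalho and Vásquez proved a variational principle for impulsive semiflows under Lipschitz, tube and transversality hypotheses. These hypotheses, like those of later versions, forbid orbits to graze the impulsive set. We prove an exact variational formula for every impulsive system for which their entropy is defined, and for every continuous potential. We deduce the usual variational principle for arbitrary continuous impulse maps when there is no grazing. We also deduce it for every smooth flow with a generic impulsive hypersurface and impulse map, with boundary and tangencies allowed. For transverse $C^\infty$ systems we obtain equilibrium states without expansiveness or specification. A smooth example shows that the usual principle can fail.

## 1. Introduction

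### 1.1 Setting

Let $\varphi$ be a continuous semiflow on a compact metric space $(X,d)$, let $D\subset X$ be compact, and let $I:D\to X$ be continuous. Put $\tau_1(x)=\inf\{t>0:\varphi_t(x)\in D\}$. The impulsive trajectory $\gamma_x$ follows $\varphi$ until time $\tau_1(x)$, takes the value $I(\varphi_{\tau_1(x)}(x))$ at that time, and continues from there by the same rule. Its impulsive times are $\tau_1(x)<\tau_2(x)<\cdots$. Our only standing assumption is:

**(H)** $\tau_1>0$ on $X$, and there is $\eta>0$ such that consecutive impulsive times always differ by at least $\eta$.

This is needed to define the entropy of [ACV]. Its second half is automatic if $I(D)\cap D=\emptyset$. The *impulsive semiflow* is $\psi_t(x)=\gamma_x(t)$, and $\mathcal M_\psi$ is the set of its invariant Borel probability measures.

For $0<\delta<\eta/2$ let
$$J_{T,\delta}(x)=(0,T]\setminus\bigcup_{\tau_i(x)\le T}(\tau_i(x)-\delta,\tau_i(x)+\delta).$$
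A set $E\subset X$ is *$(T,\varepsilon,\delta)$-separated* if for every ordered pair $x\ne y$ in $E$ there is $t\in J_{T,\delta}(x)$ with $d(\psi_tx,\psi_ty)\ge\varepsilon$. For $f\in C(X)$, let $Z^\tau(T,\varepsilon,\delta)$ be the supremum of $\sum_{x\in E}\exp\int_0^Tf(\psi_tx)\,dt$ over finite such sets. Following [ACV, ACS], put
$$P^\tau(f)=\lim_{\delta\to0}\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac1T\log Z^\tau(T,\varepsilon,\delta),\qquad h^\tau_{\rm top}(\psi)=P^\tau(0).$$
With the convention $\sup\emptyset=-\infty$, put also
$$P_{\rm meas}(f)=\sup_{\mu\in\mathcal M_\psi}\Big\{h_\mu(\psi_1)+\int f\,d\mu\Big\}.$$
We study the statement

**(VP)** $\mathcal M_\psi\neq\emptyset$, and $P^\tau(f)=P_{\rm meas}(f)$ for every $f\in C(X)$.

### 1.2 Previous results

Write $D_\xi=\{\varphi_t(z):z\in D,\ 0<t<\xi\}$.

- Alves, Carvalho and Vásquez [ACV] proved $h^\tau_{\rm top}(\psi)=P_{\rm meas}(0)$. They assume that $I$ is 1-Lipschitz, $I(D)\cap D=\emptyset$, $I(D)$ is transverse, a hitting time is continuous, $\mathcal M_\psi\ne\emptyset$, and $D$ satisfies a *half-tube condition*. The last condition requires, among other things, that for all small $\xi$ the set $D_\xi$ is open and the arcs $\varphi_{(0,\xi)}(z)$, $z\in D$, are pairwise disjoint. A smooth version is in [ABS].
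- Alves, Carvalho and Siqueira [ACS] treated pressure under similar hypotheses, for potentials with a Bowen property and with $f=f\circ I$ on $D$. In that setting, Backes and Rodrigues [BR] proved the principle for four other pressures.
- Jaque and San Martín [JS1, JS2] introduced the four entropies underlying those pressures. For these entropies they proved the principle, and $\mathcal M_\psi\ne\emptyset$, for *regular* systems. Regularity requires that $I$ is Lipschitz, $I(D)\cap D=\emptyset$, $I(D)$ is transverse, and condition (b) of Theorem B below holds.
- Tamblay and Peña [TP] obtained the principle for pressure, and unique equilibrium states, for regular systems with expansiveness and specification properties. Their potentials also have a Bowen property and satisfy $f=f\circ I$ on $D$.

Generic impulses were studied in [STV], for the density of periodic orbits.

### 1.3 New results

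A *path* is a map $\omega:[0,\infty)\to X$ for which there is a finite (possibly empty) or infinite sequence of *breaks* $0<s_1<s_2<\cdots$, at least $\eta$ apart, such that
$$\omega(t)=\varphi_{t-s_i}(\omega(s_i))\ \text{ on }[s_i,s_{i+1})\quad(i\ge0),$$
$$\omega(s_i^-)\in D,\qquad\omega(s_i)=I(\omega(s_i^-))\quad(i\ge1).$$
Here $s_0=0$, and the interval after a last break is unbounded. A *miss* of $\omega$ is a time $t>0$ with $\omega(t^-)\in D$ and $\omega(t)\ne I(\omega(t^-))$. On the set $R$ of paths put
$$\rho(\omega,\omega')=\int_0^\infty e^{-t}d(\omega(t),\omega'(t))\,dt,\qquad(\sigma_t\omega)(s)=\omega(t+s).$$
Let $\Gamma(x)=\gamma_x$, and let $K$ be the closure of $\Gamma(X)$ in $R$. *Grazing* means that some path in $K$ has a miss.

We shall see that $\sigma$ is a continuous semiflow on the compact space $K$. For an invariant probability measure $\nu\in\mathcal M_\sigma(K)$ put
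$$P_\nu(f)=h_\nu(\sigma_1)+\int f(\omega(0))\,d\nu(\omega).$$
A *ghost* is an ergodic $\nu$ with $\nu(\Gamma(X))=0$.

**Theorem A (all systems).** *Under (H), for every $f\in C(X)$,*
$$P^\tau(f)=\sup_{\nu\in\mathcal M_\sigma(K)}P_\nu(f)=\max\Big\{P_{\rm meas}(f),\ \sup_{\nu\text{ ghost}}P_\nu(f)\Big\}.$$
*The four pressures of [BR] all equal $P^\tau(f)$.*

**Theorem B (rare grazing).** *If every $\omega\in K$ has $o(T)$ misses in $(0,T]$, there are no ghosts and (VP) holds. Paths in $K$ have no misses at all in each of the following cases:*

*(a) $\tau_1$ is upper semicontinuous on $X\setminus D$;*

*(b) for some $\xi>0$, $D_\xi$ is open and $\varphi_\xi(D_\xi)\cap(D\cup D_\xi)=\emptyset$.*

*The half-tube condition implies (b).*

Theorems A and B contain the variational principles of [ACV, ACS, BR, JS2]. They remove every hypothesis on $I$ other than continuity and (H), and every hypothesis on $f$ other than continuity.

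Our main result allows grazing. Let $\varphi$ be the flow of a $C^\infty$ vector field $V$ on a closed manifold $M$ of dimension $n\ge2$. Let $\Sigma$ be a compact smooth $(n-1)$-manifold, possibly disconnected and possibly with boundary. Let $\mathcal E^r\subset C^r(\Sigma,M\times M)$ be the open set of pairs $(e_0,e_1)$ such that $e_0$ is an embedding, $V\neq0$ on $e_0(\Sigma)$, and $e_0(\Sigma)\cap e_1(\Sigma)=\emptyset$. Each pair defines $D=e_0(\Sigma)$ and $I=e_1\circ e_0^{-1}$.

**Theorem C (generic systems).** *For every $V$, every $\Sigma$ and every $r\in\{n,n+1,\dots,\infty\}$, there is a residual set $\mathcal R^r\subset\mathcal E^r$ on which (H) and (VP) hold. For these systems every ghost $\nu$ satisfies*
$$P_\nu(f)\le\sup_{\mu\in\mathcal M_\psi}\int f\,d\mu\qquad\text{for all }f\in C(M).\tag{1}$$

Grazing occurs whenever $D$ lies in a flow box, or has a boundary point at which it is transverse to $V$. Thus Theorem C applies in open sets of systems in which (a), (b) and the half-tube condition all fail.

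**Theorem D (equilibrium states).** *Let $D\subset M$ be a compact $C^\infty$ hypersurface everywhere transverse to $V$, and let $I:D\to M\setminus D$ be $C^\infty$. For every $f\in C(M)$, $P^\tau(f)$ is finite and equals $P_\nu(f)$ for some ergodic $\nu\in\mathcal M_\sigma(K)$. Moreover, some $\mu\in\mathcal M_\psi$ satisfies $h_\mu(\psi_1)+\int f\,d\mu=P^\tau(f)$ in each of the following cases:*

*(i) $\partial D=\emptyset$ and $f$ is arbitrary;*

*(ii) the system comes from $\mathcal R^\infty$, and either $f=0$ or $P^\tau(f)>\sup_{\mu\in\mathcal M_\psi}\int f\,d\mu$.*

**Theorem E (genericity is needed).** *There is a $C^\infty$ system on the 2-torus, with $D$ and $I(D)$ disjoint and transverse to the flow and with $I$ a contraction, such that $\psi$ has a unique invariant probability measure, this measure has zero entropy, and $h^\tau_{\rm top}(\psi)\ge\log\frac{1+\sqrt5}2$.*

The earlier proofs glue $z$ to $I(z)$. We use instead the shift on a space of trajectories, a classical device going back to Bebutov and used for hybrid systems by Collins [C]. The dimension count in Theorem C is in the spirit of Lindenstrauss's small boundary argument [L]. Theorem D is an impulsive version of Newhouse's theorem [N]. Theorem E is analogous to the piecewise affine example of Kruglikov and Rypdal [KR].

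## 2. The path space

Rescale $d$ so that $\operatorname{diam}X\le1$. Put
$$m(u)=\sup\{d(\varphi_tx,x):x\in X,\ 0\le t\le u\}.$$
By compactness, $m(u)\to0$ as $u\to0$. Paths are right-continuous, so $\rho$ is a metric.

**Lemma 1.** *Every sequence $\omega_k\in R$, with breaks $s_i^k$, has a subsequence converging to some $\omega\in R$, along which:*

- *each $s_i^k$ converges in $[0,\infty]$, and the positive finite limits form a sequence of breaks for $\omega$;*
- *$\omega_k\to\omega$ uniformly on compact intervals containing none of these limits.*

*In particular $R$ and $K$ are compact. The shift $\sigma$ is a continuous semiflow on both.*

*Proof.* Set $s_i^k=\infty$ if there is no $i$-th break. By a diagonal argument, assume that $s_i^k\to s_i$ for all $i\ge0$, and that $\omega_k(s_i^k)\to x_i$ whenever $s_i<\infty$. Define $\omega(t)=\varphi_{t-s_i}(x_i)$ on $[s_i,s_{i+1})$, discarding the empty first piece if $s_1=0$.

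The gap condition passes to the limit. So do the conditions at breaks, since $D$ is closed and $\varphi$ and $I$ are continuous. Thus $\omega\in R$. Continuity of $\varphi$ gives the uniform convergence, and dominated convergence gives $\rho(\omega_k,\omega)\to0$.

We have $\rho(\sigma_t\omega,\sigma_t\omega')\le e^t\rho(\omega,\omega')$, and $t\mapsto\sigma_t\omega$ is continuous by dominated convergence. So $\sigma$ is jointly continuous. It preserves $K$ because $\sigma_t\circ\Gamma=\Gamma\circ\psi_t$. ∎

**Lemma 2.** *The set $\Gamma(X)$ is Borel, and $\Gamma_*$ is a bijection from $\mathcal M_\psi$ onto $\{\nu\in\mathcal M_\sigma(K):\nu(\Gamma(X))=1\}$. It satisfies $P_{\Gamma_*\mu}(f)=h_\mu(\psi_1)+\int f\,d\mu$. Every ergodic $\nu\in\mathcal M_\sigma(K)$ is either of the form $\Gamma_*\mu$ or a ghost.*

*Proof.* Each $\psi_t$ is Borel [AC, Proposition 5.1] and trajectories are right-continuous, so $\psi$ is jointly Borel. Hence $x\mapsto\rho(\gamma_x,\omega)$ is Borel for each $\omega$, and $\Gamma$ is Borel. The evaluations $\omega\mapsto\omega(t)$ are Borel, since
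$$d(\omega(t),x)=\lim_{k\to\infty}k\int_t^{t+1/k}d(\omega(s),x)\,ds.$$
Therefore $\Gamma(X)=\{\omega:\omega=\Gamma(\omega(0))\}$ is Borel, and $\Gamma$ is a Borel isomorphism onto it that conjugates $\psi$ to $\sigma$. Since $\Gamma(X)$ is forward invariant, an ergodic measure gives it mass $0$ or $1$. ∎

## 3. Proof of Theorem A

Put
$$\rho_T(\omega,\omega')=\max_{0\le t\le T}\rho(\sigma_t\omega,\sigma_t\omega'),\qquad W_T(\omega)=\exp\int_0^Tf(\omega(t))\,dt.$$
Both are continuous. Let $Z_K(T,\alpha)$ be the supremum of $\sum_{\omega\in E}W_T(\omega)$ over sets $E\subset K$ whose points have pairwise $\rho_T$-distance greater than $\alpha$. Let
$$P_K(f)=\lim_{\alpha\to0}\limsup_{T\to\infty}\frac1T\log Z_K(T,\alpha).$$

The function $F(\omega)=\int_0^1f(\omega(t))\,dt$ is continuous, and
$$\Big|\log W_T(\omega)-\int_0^TF(\sigma_t\omega)\,dt\Big|\le2\|f\|_\infty.$$
So $P_K(f)$ is the classical pressure of $F$ for the continuous semiflow $\sigma|_K$. It can equally be computed with spanning sets.

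The classical variational principle states that this pressure is the supremum of $h_\nu(\sigma_1)+\int F\,d\nu$ over invariant measures, and also over ergodic ones. (See [W, Chapter 9]; the semiflow case follows by averaging $\sigma_1$-invariant measures over $0\le t\le1$.) By invariance, $\int F\,d\nu=\int f(\omega(0))\,d\nu$. In view of Lemma 2, the formula in Theorem A reduces to $P^\tau(f)=P_K(f)$.

**Lemma 3.** *Let $\omega,\omega'\in R$ and $T>0$. The constants below do not depend on $\omega,\omega',T$.*

*(a) For each $\alpha>0$ there are $L>0$ and $0<\delta_0<\min\{1/3,\eta/2\}$ with the following property. If for each $t\in[0,T+L]$ there are $s,s'\in[t,t+3\delta_0]$ with $d(\omega(s),\omega'(s'))<\delta_0$, then $\rho_T(\omega,\omega')<\alpha$.*

*(b) For each $\varepsilon>0$ and $0<\delta<\eta/2$ there is $\alpha>0$ with the following property. If $\rho_T(\omega,\omega')\le\alpha$, $t\in[\delta,T]$, and $\omega$ has no break in $(t-\delta,t+\delta)$, then $d(\omega(t),\omega'(t))<\varepsilon$.*

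*Proof.* (a) If $t\le T+L$ and neither path has a break in $(t,t+3\delta_0]$, then $d(\omega(t),\omega'(t))\le\delta_0+2m(3\delta_0)$. The times $t$ for which there is such a break have measure at most $6\delta_0(1+2/\eta)$ in each unit interval. Hence
$$\rho_T(\omega,\omega')\le\delta_0+2m(3\delta_0)+12\delta_0(1+2/\eta)+e^{-L}.$$
This is less than $\alpha$ for small $\delta_0$ and large $L$.

(b) Choose $0<\beta<\delta$ with $m(\beta)<\varepsilon/4$. The path $\omega'$ has at most one break in $(t-\delta,t+\delta)$. So one of the intervals $(t-\beta,t]$, $(t,t+\beta]$ contains no break of either path. If $d(\omega(t),\omega'(t))\ge\varepsilon$, the paths are at least $\varepsilon/2$ apart throughout that interval. Then $\rho_T(\omega,\omega')\ge e^{-\beta}\beta\varepsilon/2$. Take $\alpha$ smaller than this number. ∎

**The inequality $P^\tau\le P_K$.** Fix $\varepsilon,\delta$ and take $\alpha$ from Lemma 3(b). Choose a finite partition $\mathcal Q$ of $X$ with $\operatorname{diam}\varphi_t(Q)<\varepsilon$ for all $Q\in\mathcal Q$ and $t\in[0,\delta]$. For $T>2\delta$, let the *type* of $x$ record:

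- the cells containing $x$ and $\psi_{T-\delta}(x)$;
- whether $x$ has an impulsive time in $(0,\delta]$, and whether it has one in $(T-\delta,T]$.

There are at most $4|\mathcal Q|^2$ types. Suppose that $x,y$ have the same type and $\rho_T(\gamma_x,\gamma_y)\le\alpha$. We claim that $d(\psi_tx,\psi_ty)<\varepsilon$ for every $t\in J_{T,\delta}(x)$.

For $\delta<t\le T-\delta$ this is Lemma 3(b). Otherwise $t$ lies in $(0,\delta]$ or in $(T-\delta,T]$. Since $t\in J_{T,\delta}(x)$, that interval contains no impulsive time of $x$, and hence none of $y$. The claim then follows from the choice of $\mathcal Q$.

Splitting a separated set according to type gives
$$Z^\tau(T,\varepsilon,\delta)\le4|\mathcal Q|^2Z_K(T,\alpha).$$
Thus $P^\tau(f)\le P_K(f)$.

**The inequality $P^\tau\ge P_K$.** Fix $\alpha$, take $L,\delta_0$ from Lemma 3(a), and let $\varepsilon,\delta\le\delta_0$. Since $\Gamma(X)$ is dense, the supremum defining $Z_K(T,\alpha)$ may be taken over sets $\Gamma(E)$ with $E\subset X$.

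Put $T'=T+L+1$. For $t\in[0,T+L]$, the interval $(t,t+3\delta]$ meets $J_{T',\delta}(x)$, because it cannot be covered by disjoint open intervals of length $2\delta$. By Lemma 3(a), each such $E$ is therefore $(T',\varepsilon,\delta)$-separated. So
$$Z_K(T,\alpha)\le e^{(L+1)\|f\|_\infty}Z^\tau(T',\varepsilon,\delta),$$
and $P_K(f)\le P^\tau(f)$.

**The other pressures.** The pressures of [BR] use the same weights and limits. They are defined by separated or spanning sets for one of two closeness relations $x\approx_Ty$. The first says that for each $t\in[0,T]$ there are $s,s'\in[t,t+\delta)$ with $d(\psi_sx,\psi_{s'}y)<\varepsilon$. The second also requires $s=s'$. For either relation,
$$\rho_T(\gamma_x,\gamma_y)<\varepsilon(1-e^{-\delta})\ \Longrightarrow\ x\approx_Ty,\qquad\qquad x\approx_{T+L}y\ \Longrightarrow\ \rho_T(\gamma_x,\gamma_y)<\alpha.$$
The first implication follows from the definition of $\rho$. The second holds for $\varepsilon,\delta\le\delta_0$ by Lemma 3(a). By density and continuity, $P_K(f)$ can be computed with separated or with spanning subsets of $\Gamma(X)$. The two implications then bound each of the four pressures above and below by $P_K(f)$. ∎

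## 4. Proof of Theorem B

**Lemma 4.** *(i) A path $\omega$ has no miss in $(0,T]$ if and only if $\omega=\gamma_{\omega(0)}$ on $[0,T]$.*

*(ii) If $\omega\in K$ has a miss at $t$, there is $c\in(0,t)$ such that $\omega|_{[t-c,t+c]}$ is a uniform limit of $\varphi$-orbit arcs disjoint from $D$.*

*Proof.* (i) Trajectories $\gamma_x$ have no misses. Conversely, let $x=\omega(0)$. The path has no break before $\tau_1(x)$. If it has no miss at $\tau_1(x)$, it agrees with $\gamma_x$ up to and including that time. Now repeat the argument from $\tau_1(x)$.

(ii) Apply Lemma 1 to a sequence $\gamma_{x_k}\to\omega$, with the impulsive times as breaks. A miss is not a break, so $t$ is not one of the limit times. Hence some interval $[t-c,t+c]\subset(0,\infty)$ contains no limit time and, for large $k$, no impulsive time of $x_k$. On this interval $\gamma_{x_k}$ is a $\varphi$-arc disjoint from $D$, and it converges uniformly to $\omega$. ∎

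By (i), the set $B$ of paths in $K$ with a miss in $(0,1]$ is Borel, and
$$K\setminus\Gamma(X)=\bigcup_{k\ge0}\sigma_k^{-1}B.$$
If every path in $K$ has $o(T)$ misses, the $\sigma_1$-averages of $1_B$ tend to zero everywhere. Then $\nu(B)=0$, and so $\nu(\Gamma(X))=1$, for every invariant $\nu$. Since $\mathcal M_\sigma(K)\neq\emptyset$, Lemma 2 and Theorem A give (VP).

Now suppose that $\omega\in K$ has a miss at $t$, and put $z=\omega(t)\in D$. Let $a_k:[-c,c]\to X\setminus D$ be $\varphi$-arcs converging uniformly to $a(v)=\omega(t+v)$. We derive a contradiction in each case.

*Case (a).* Since $\tau_1(a(-c))>0$, there is $v\in(-c,0)$ with $a(v)\notin D$. Then $\tau_1(a(v))\le|v|$, whereas $\tau_1(a_k(v))\ge|v|+c$. This contradicts upper semicontinuity.

*Case (b).* Shrink $c$ so that $c<\xi$. As $D_\xi$ is open, $a_k(c)\in D_\xi$ for large $k$. We claim that also $a_k(-c)\in D_\xi$. If not, let $v_*=\inf\{v:a_k(v)\in D_\xi\}$. Then
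$$a_k(v_*)\in\overline{D_\xi}\setminus D_\xi\subset D\cup\varphi_\xi(D),$$
so $a_k(v_*)\in\varphi_\xi(D)$. For all small $u>0$, the point $a_k(v_*+u)$ then lies in $\varphi_\xi(D_\xi)$, hence outside $D_\xi$. This contradicts the definition of $v_*$ and proves the claim.

In the limit, $a(-c)\in\varphi_{[0,\xi]}(D)$. So $z=\varphi_u(z')$ with $z'\in D$ and $0<u<2\xi$. Choose $s\in(\xi,2\xi)\cap[u,u+\xi)$. Then $\varphi_s(z')\in\varphi_\xi(D_\xi)\cap(D\cup D_\xi)$, a contradiction.

*The half-tube condition implies (b).* Suppose that (b) fails for a small $\xi$. Then $\varphi_s(z)=\varphi_{s'}(z')$ with $z,z'\in D$ and $0\le s'<\xi<s<2\xi$. Disjointness of the arcs forces $z=z'$. The whole $\varphi$-orbit of $z$ is then $\varphi_{[0,2\xi]}(z)$, which lies within $m(2\xi)$ of $z$. If this happened for arbitrarily small $\xi$, a limit of such points would be a fixed point in $D$, contradicting $\tau_1>0$. ∎

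## 5. Proof of Theorem C

We show that generically every ghost is carried by a closed orbit of $\varphi$, and that this orbit is a limit of closed orbits avoiding $D$.

### 5.1 A transversality lemma

Add an open collar to $\Sigma$ to obtain a manifold $\Sigma'$ without boundary. Let $J^k$ be the manifold of $k$-jets of maps $\Sigma'\to M\times M$. All manifolds are second countable. We need the following form of the multijet transversality theorem.

**Lemma 5.** *Let $k\le r$, and let $G:Q\to(J^k)^s$ be a smooth map with*
$$\dim(J^k)^s-\dim Q>s(n-1).$$
*For a residual set of $e\in C^r(\Sigma,M\times M)$, there are no distinct $p_1,\dots,p_s\in\Sigma$ with $(j^ke(p_1),\dots,j^ke(p_s))\in G(Q)$.*

*Proof.* Exhaust $Q$, and the set of tuples of distinct points of $\Sigma$, by compact sets. This writes the set of bad maps as a countable union of closed sets. It remains to approximate a given $C^\infty$ map $e$ by good maps.

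Embed $\Sigma'\subset\mathbb R^a$ and $M\times M\subset\mathbb R^b$, and extend $e$ to a relatively compact neighbourhood of $\Sigma$ in $\Sigma'$. Let $\pi$ be a tubular retraction onto $M\times M$. Put $e_P=\pi\circ(e+P)$, where $P$ ranges over a small open ball $\mathcal B$ of polynomial maps $\mathbb R^a\to\mathbb R^b$ of degree less than $s(k+1)$.

Such polynomials realize arbitrary $k$-jets at $s$ distinct points. Hence
$$\Psi(p_1,\dots,p_s,P)=(j^ke_P(p_i))_{i\le s}$$
is a submersion where the $p_i$ are distinct. So $\{(p,P,q):\Psi(p,P)=G(q)\}$ is empty or a manifold of dimension
$$s(n-1)+\dim\mathcal B+\dim Q-\dim(J^k)^s<\dim\mathcal B.$$
Its projection to $\mathcal B$ has measure zero. Thus $e_P$ is good for almost every $P$. ∎

### 5.2 Four generic properties

**(G1)** *Each $\varphi$-orbit meets $D$ at only finitely many times in any bounded interval.*

Cover $\{V\ne0\}$ by countably many flow boxes, in which $V=\partial/\partial x_1$. A hypersurface germ tangent to $V$ is a graph $x_l=g((x_i)_{i\ne l})$ for some $l\neq1$. Among $n$-jets of immersions of this form, the equations $\partial_1g=\dots=\partial_1^ng=0$ define a submanifold of codimension $n$. By Lemma 5 with $s=1$, a generic $e_0$ avoids all these submanifolds.

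Every contact of an orbit with $D$ then has finite order, so it is isolated in time. At boundary points, apply this to a $C^r$ extension of $e_0$. This proves (G1). In particular (H) holds.

Call $p\in\Sigma$ *critical* if $p\in\partial\Sigma$ or $V$ is tangent to $D$ at $e_0(p)$. Define a directed graph with vertex set $\Sigma$ as follows. For $a\in\{0,1\}$, draw an edge $p\to p'$ with label $a$ if $e_0(p')$ is the first point of $D$ reached in positive time by the $\varphi$-orbit of $e_a(p)$. The label $0$ is allowed only when $p$ is critical. Thus a noncritical vertex has at most one outgoing edge, and a critical vertex has at most two.

**(G2)** *No walk with distinct vertices contains $n$ critical vertices.*

**(G3)** *No simple cycle contains both a critical vertex and an edge labelled $1$.*

To prove that these are generic, fix the number $s$ of vertices and the edge labels. Fix also $c$ indices that are to be critical, each of a specified kind (boundary or tangency). There are countably many such choices. Write $(x_i,y_i)=(e_0(p_i),e_1(p_i))$. According to its label, the $i$-th edge imposes
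$$x_{i+1}=\varphi_{t_i}(x_i)\qquad\text{or}\qquad x_{i+1}=\varphi_{t_i}(y_i).$$

For a walk with distinct vertices, the tuple $(x_i,y_i)_{i\le s}$ is a smooth function of $x_1,y_1,\dots,y_s,t_1,\dots,t_{s-1}$. These parameters form a manifold of dimension $2ns-(s-1)(n-1)$.

For a cycle, number the vertices so that $p_s\to p_1$ has label $1$. Then $x_1=\varphi_{t_s}(y_s)$, so the tuple is a smooth function of $y_1,\dots,y_s,t_1,\dots,t_s$. These parameters form a manifold of dimension $2ns-s(n-1)$.

In either case, pull the bundle $(J^1)^s\to(M\times M)^s$ back to the parameter manifold. Restrict to the open set where, for all $i$, $V(x_i)\ne0$ and the derivative $A_i$ of the first component is injective. Each criticality condition, $p_i\in\partial\Sigma$ or $V(x_i)\in\operatorname{im}A_i$, defines a smooth hypersurface in the $i$-th factor of the fibre. Imposing the $c$ conditions gives a manifold $Q$ with a smooth map to $(J^1)^s$, and
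$$\dim(J^1)^s-\dim Q=\begin{cases}(s-1)(n-1)+c&\text{for a walk,}\\ s(n-1)+c&\text{for a cycle.}\end{cases}$$
Lemma 5 applies with $c=n$ and $c=1$ respectively. This gives (G2) and (G3).

Finally, fix a countable base of $M\times(0,\infty)$. For a basic set $U$, let $\mathcal O_U\subset\mathcal E^r$ consist of the pairs for which some $(x,T)\in U$ satisfies $\varphi_T(x)=x$ and $\varphi_{[0,T]}(x)\cap D=\emptyset$. This set is open, so its boundary is closed and nowhere dense. Hence the following is generic.

**(G4)** *The pair $(e_0,e_1)$ lies in none of the boundaries $\partial\mathcal O_U$.*

Let $\mathcal R^r$ be the set where (G1)–(G4) hold, and fix a pair in it.

### 5.3 Ghosts are periodic

**Lemma 6.** *If $\omega\in K$ has infinitely many misses, then from some time on it follows a closed orbit of $\varphi$ without breaks.*

*Proof.* If $p$ is noncritical and $c>0$, every orbit arc $\varphi_{[-c,c]}(y)$ with $y$ close enough to $e_0(p)$ meets $D$. So, by Lemma 4(ii), misses occur only at critical points.

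By (G1), only finitely many times $t>0$ in any bounded interval satisfy $\omega(t^-)\in D$. The corresponding points of $\Sigma$ form a walk in the graph, with label $0$ after a miss and label $1$ after a break.

Only finitely many critical vertices can be reached from the first vertex. Indeed, each is reached by a walk with distinct vertices. Such a walk is determined by the sequence of labels chosen at its earlier critical vertices, and by (G2) this sequence has length less than $n$.

Hence the walk of $\omega$ visits some critical vertex $p$ infinitely often. Suppose that it uses an edge labelled $1$ between two visits to $p$. Every edge of a closed walk lies on a simple cycle. By (G3), this cycle has no critical vertex. So no edge leaves the cycle, and the walk cannot return to $p$, a contradiction.

Thus $\omega$ has no break after its first visit to $p$. Since it returns to $e_0(p)$, this point is periodic for $\varphi$. ∎

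Let $\nu$ be a ghost. For $\nu$-almost every $\omega$, no $\sigma_k\omega$ with $k\in\mathbb N$ lies in $\Gamma(X)$. By Lemma 4(i), such an $\omega$ has infinitely many misses. By Lemma 6 and the ergodic theorem, $\nu$ is the periodic measure of a path $\omega_x\in K$ of the form $\omega_x(t)=\varphi_t(x)$, where $x\in D$ has some period $T>0$. Therefore
$$P_\nu(f)=\frac1T\int_0^Tf(\varphi_tx)\,dt.\tag{2}$$

### 5.4 Approximating a ghost

By (G1), the closed orbit $O$ of $x$ meets $D$ in finitely many points. The path $\omega_x$ has a miss at each of them. Around these points choose disjoint small flow boxes $(-b,b)\times B^{n-1}$, each meeting $O$ exactly in its axis $(-b,b)\times\{0\}$.

By Lemma 4(ii), if $b$ is small, each box contains lines $(-b,b)\times\{v_k\}$ disjoint from $D$, with $v_k\to0$. In each box take a compactly supported smooth function $\chi$ equal to $1$ near the origin, and set
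$$H_k(t,v)=(t,\ v+\chi(t,v)v_k).$$
Extend $H_k$ by the identity outside the boxes. Then $H_k\to\mathrm{id}$ in $C^\infty$, so $H_k$ is a diffeomorphism for large $k$.

Moreover, $H_k(O)\cap D=\emptyset$ for large $k$. Indeed, a fixed open neighbourhood of $O\cap D$ in $O$ is mapped into the chosen lines, and the rest of $O$ is at positive distance from $D$.

The pairs $(H_k^{-1}\circ e_0,e_1)$ converge to $(e_0,e_1)$, and their impulsive sets avoid $O$. Hence $(e_0,e_1)\in\overline{\mathcal O_U}$ for every basic set $U\ni(x,T)$. By (G4), $(e_0,e_1)\in\mathcal O_U$.

So there are $(x_k,T_k)\to(x,T)$ with $\varphi_{T_k}(x_k)=x_k$ whose orbits avoid the original set $D$. These orbits carry measures $\mu_k\in\mathcal M_\psi$, and $\int f\,d\mu_k\to P_\nu(f)$ by (2). This proves (1), and Theorem A gives $P^\tau(f)=P_{\rm meas}(f)$.

Finally, $K$ carries an ergodic measure. Either it comes from $\mathcal M_\psi$, or it is a ghost and yields the measures $\mu_k$. In both cases $\mathcal M_\psi\ne\emptyset$. ∎

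## 6. Proof of Theorem D

For a continuous map $S$ of a compact metric space, let
$$B_S(y,\alpha)=\{y':d(S^ky,S^ky')\le\alpha\text{ for all }k\ge0\}.$$
The map is *asymptotically $h$-expansive* if $\sup_yh(S,B_S(y,\alpha))\to0$ as $\alpha\to0$. Here $h(S,\cdot)$ is Bowen's entropy of a compact set, defined by separated sets. We use two published results.

- Every $C^\infty$ self-map of a compact manifold is asymptotically $h$-expansive (Buzzi [B], using Yomdin's theory).
- An asymptotically $h$-expansive map has finite entropy, and $\nu\mapsto h_\nu(S)$ is upper semicontinuous (Misiurewicz [M]).

Transversality and $I(D)\cap D=\emptyset$ give (H). Fix $\kappa>0$ with $1/\kappa\in\mathbb N$ and $2\kappa<\eta$. We prove that $S=\sigma_\kappa$ is asymptotically $h$-expansive on $R$ by comparing it with a single smooth map. Regard $M$ as a submanifold of $\mathbb R^b$. Since $I(D)\cap D=\emptyset$, the breaks of a path are exactly its discontinuities.

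**Step 1: local smooth models.** For $a,a'\in\{\kappa/4,3\kappa/4\}$, let $R_{a,a'}$ be the set of paths with no break at distance less than $\kappa/4$ from $a$ or from $\kappa+a'$. It is compact by Lemma 1.

We claim that each $\zeta\in R_{a,a'}$ has a compact neighbourhood $U$ in $R$, and a compactly supported $C^\infty$ map $g:\mathbb R^b\to\mathbb R^b$, such that:

1. $\zeta'\mapsto\zeta'(a)$ is continuous on $U$;
2. for $\zeta'\in U$, the point $\zeta'(a)$ determines $\zeta'$ on $[a,\kappa+a']$;
3. $\zeta'(\kappa+a')=g(\zeta'(a))$ for $\zeta'\in U$.

By Lemma 1, paths near $\zeta$ have no break near either endpoint of $[a,\kappa+a']$, which gives property 1. They also have the same number of breaks in this interval as $\zeta$, namely zero or one, at a nearby time.

If there is no break, take $g=\varphi_{\kappa+a'-a}$ near $\zeta(a)$. If there is one, extend $D$ and $I$ smoothly past $\partial D$. By transversality and the implicit function theorem, the break of $\zeta'$ occurs at time $a+u(\zeta'(a))$, where $u$ is a smooth function near $\zeta(a)$. Take
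$$g(x)=\varphi_{\kappa+a'-a-u(x)}\big(I(\varphi_{u(x)}x)\big).$$
In either case, extend the germ of $g$ to $\mathbb R^b$ and shrink $U$. This proves the claim.

By compactness, there are finitely many such models $(U_i,g_i)$, $1\le i\le q$, and a number $\lambda>0$ with the following property. The closed $\lambda$-ball about any $\zeta\in R_{a,a'}$ lies in some $U_i$ constructed for the pair $(a,a')$.

**Step 2: one smooth map.** Choose disjoint closed arcs $A_1,\dots,A_q\subset\mathbb R/\mathbb Z$, each mapped onto the circle by $\theta\mapsto2q\theta$. Choose smooth functions $\chi_i$ equal to $1$ on $A_i$ and to $0$ on the other arcs. Put $S^b=\mathbb R^b\cup\{\infty\}$ and $g_i(\infty)=0$. Then
$$\Phi(\theta,x)=\Big(2q\theta,\ \sum_i\chi_i(\theta)g_i(x)\Big)$$
is a $C^\infty$ self-map of $(\mathbb R/\mathbb Z)\times S^b$.

Fix $\omega\in R$. For each $k\ge0$ choose $a_k\in\{\kappa/4,3\kappa/4\}$ so that $\omega$ has no break at distance less than $\kappa/4$ from $t_k=k\kappa+a_k$. Then $S^k\omega\in R_{a_k,a_{k+1}}$. Choose a model $U_{i_k}$ for this pair that contains the closed $\lambda$-ball about $S^k\omega$. Choose $\theta$ with $(2q)^k\theta\in A_{i_k}$ for all $k$.

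For $\alpha\le\lambda$ and $\omega'\in B_S(\omega,\alpha)$, put $\Pi(\omega')=(\theta,\omega'(t_0))$. By property 3,
$$\Phi^k(\Pi\omega')=\big((2q)^k\theta,\ \omega'(t_k)\big).$$
By property 1 and uniform continuity, $\Pi$ maps $B_S(\omega,\alpha)$ into $B_\Phi(\Pi\omega,\alpha')$, where $\alpha'$ is independent of $\omega$ and tends to $0$ with $\alpha$.

**Step 3: comparing entropies.** Let $\varepsilon>0$. By properties 1 and 2 and compactness of the $U_i$, there is $\varepsilon'>0$ such that, for $\omega',\omega''\in B_S(\omega,\alpha)$ and every $k$,
$$\operatorname{dist}(\Phi^k\Pi\omega',\Phi^k\Pi\omega'')\le\varepsilon'\ \Longrightarrow\ \int_{t_k}^{t_{k+1}}d(\omega'(t),\omega''(t))\,dt\le\varepsilon.$$
If the left side holds for $0\le k\le N+L$, then
$$\rho(S^k\omega',S^k\omega'')\le C\varepsilon+e^{-L\kappa}\qquad(1\le k\le N),$$
where $C$ depends only on $\kappa$.

Given $\beta>0$, choose $\varepsilon$ and $L$ so that this bound is less than $\beta$. Partition $R$ into finitely many sets of diameter less than $\beta$. Consider a subset of $B_S(\omega,\alpha)$ that is $\beta$-separated up to time $N$. Its intersection with each cell is mapped injectively by $\Pi$ to a set that is $\varepsilon'$-separated up to time $N+L$. Hence
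$$h(S,B_S(\omega,\alpha))\le h(\Phi,B_\Phi(\Pi\omega,\alpha')).$$
By Buzzi's theorem, $S$ is asymptotically $h$-expansive.

**Step 4: conclusion.** Since $h_\nu(\sigma_1)=h_\nu(S)/\kappa$, the function $\nu\mapsto P_\nu(f)$ is bounded, affine and upper semicontinuous on $\mathcal M_\sigma(K)$. It attains its maximum at an extreme point, that is, at an ergodic $\nu$. By Theorem A the maximum is $P^\tau(f)$. If $\nu$ is not a ghost, Lemma 2 gives the required $\mu$.

In case (i) there are no critical points, hence no misses and no ghosts. In case (ii), inequality (1) shows that $\nu$ is not a ghost when $P^\tau(f)>\sup_\mu\int f\,d\mu$. This leaves the case $f=0$ and $P^\tau(0)=0$, where any element of the nonempty set $\mathcal M_\psi$ works. ∎

## 7. Proof of Theorem E

Let $X=(\mathbb R/4\mathbb Z)^2$ with the flat metric, and put
$$\varphi_t(u,v)=(u+t,v),\qquad D=(\{1\}\times[0,1])\cup(\{2\}\times\mathbb R/4\mathbb Z),\qquad I(u,v)=(0,g(v)).$$
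Here $g(0)=0$ and
$$g(v)=c\,\chi(v)\,e^{-1/v^2}\sin(1/v)\qquad(0<|v|\le2).$$
The smooth function $\chi$ is supported in $(-1,1)$ and equals $1$ near $0$. The constant $c>0$ is so small that $|g'|\le1/2$.

Thus $I$ is $C^\infty$ and $\frac12$-Lipschitz. The sets $D$ and $I(D)$ are disjoint and vertical, hence transverse to the flow. Starting from $(0,v)$ with $|v|\le1$, the next impulse occurs after time $1$ if $v\ge0$, and after time $2$ if $v<0$.

**Invariant measures.** Every trajectory has infinitely many impulses, and each at least halves $|v|$. So every invariant measure is carried by $\{v=0\}$. All trajectories in that circle enter the periodic orbit $[0,1)\times\{0\}$ in bounded time. Hence $\psi$ has exactly one invariant probability measure, and its entropy is zero.

**Topological entropy.** We claim that for every $a>0$ and every finite sequence of signs $w_0,\dots,w_k$, there is $v$ with $|v|<a$ such that $g^i(v)$ is nonzero and has sign $w_i$ for all $i\le k$. Indeed, $g$ maps each of $(0,a)$ and $(-a,0)$ onto a set containing a neighbourhood of $0$, so the claim follows by induction on $k$.

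Consequently, every way of writing an integer $T$ as an ordered sum of $1$'s and $2$'s occurs as the initial sequence of times between impulses of some point $(0,v)$. Choose one point for each such sum.

Suppose that two sums first differ after the common partial sum $k$, so that $k\le T-2$. At time $k+3/2$ the two trajectories have first coordinates $1/2$ and $3/2$. All their impulsive times are integers, so this time belongs to both sets $J_{T,\delta}$ when $\delta<1/2$. The chosen points are therefore $(T,1,\delta)$-separated.

Their number $N_T$ satisfies $N_T=N_{T-1}+N_{T-2}$. Hence $h^\tau_{\rm top}(\psi)\ge\log\frac{1+\sqrt5}2$. ∎
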